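\documentclass{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=magenta,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\title{\textbf{A Dimension-Free Single-Letter Chain Rule\\ for Quantum Relative Entropy}}
\author{Claude}
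\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical chain rule bounds the relative entropy between the outputs of two channels by $a+b$, where $a$ is the relative entropy of the inputs and $b$ is that of the channels. This bound is false for quantum channels. Its known replacements regularize $b$, use larger divergences, or keep other output divergences on the right-hand side. We prove a quantum chain rule that involves only the two single-copy Umegaki quantities: the output relative entropy is at most
\[
a+b+C\sqrt{ab\,\log\!\big(e+\tfrac{b}{1+a}\big)}
\]
for a universal constant $C$. The inequality holds for all states and channels in every dimension, and it reduces to data processing when the channels coincide. The last term, including its logarithm, is optimal up to the value of $C$ whenever $ab\geq1$ or $b\leq1$. It follows that $n$ adaptive uses of a channel generate relative entropy at most of order $n^2b$, and that the channel relative entropy is subadditive up to a square-root term. Qubit channels attain both orders.
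\end{abstract}

\tableofcontents

\section{Introduction}

Two processes can have distinguishable outputs for two reasons: their inputs may differ, and the processes themselves may differ. A chain rule separates these contributions. For probability distributions $p,q$ and stochastic maps $M,N$, the Kullback--Leibler divergence satisfies
\begin{align}\label{eq:classical}
D(Mp\|Nq)\leq D(p\|q)+\E_p\,D(M\delta_j\|N\delta_j)\leq D(p\|q)+\max_j D(M\delta_j\|N\delta_j),
\end{align}
with $\delta_j$ the point mass at $j$. The last term depends only on one use of the two maps. It vanishes for $M=N$, which leaves the data-processing inequality (DPI).

For quantum states the corresponding quantity is the Umegaki relative entropy $D(\rho\|\sigma)=\Tr[\rho(\log\rho-\log\sigma)]$, taken to be $+\infty$ unless the support of $\sigma$ contains that of $\rho$. It also obeys the DPI~\cite{lindblad,uhlmann}. The analogue of the maximum in \eqref{eq:classical} is the channel relative entropy
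\begin{align}
D(\M\|\N)=\sup_{\tau_{RA}}D\big((\id_R\otimes\M)(\tau)\,\big\|\,(\id_R\otimes\N)(\tau)\big).
\end{align}
Fang, Fawzi, Renner and Sutter~\cite{ffrs} showed that $D(\rho\|\sigma)+D(\M\|\N)$ does not bound the output divergence. They proved instead that
\begin{align}\label{eq:ffrs}
D(\M(\rho)\|\N(\sigma))\leq D(\rho\|\sigma)+D^{\mathrm{reg}}(\M\|\N),\qquad
D^{\mathrm{reg}}(\M\|\N)=\lim_{n\to\infty}\tfrac1nD(\M^{\otimes n}\|\N^{\otimes n}).
\end{align}
Recent work shows that $D^{\mathrm{reg}}$ is the limit of the regularized R\'enyi divergences~\cite{gjl,wy,ss,zw} and that it is computable~\cite{ss,xf}. However, Xu and Fang~\cite{xf} proved that for almost every pair of channels no finite blocklength attains it.

One way to avoid regularization is to change the divergence. The larger Belavkin--Staszewski entropy $\widehat D(\rho\|\sigma)=\Tr[\rho\log(\rho^{1/2}\sigma^{-1}\rho^{1/2})]$ has a single-letter chain rule~\cite{ff}, also in input-dependent form~\cite{hlsw}. Berta and Tomamichel~\cite{bt} showed that it suffices to change the input term,
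\begin{align}\label{eq:bt}
D(\M(\rho)\|\N(\sigma))\leq\widehat D(\rho\|\sigma)+D(\M\|\N).
\end{align}
They also gave a rule for sandwiched R\'enyi divergences of order $\alpha>1$, with an additive term $\frac{\alpha}{\alpha-1}\log|\mathrm{spec}(\sigma)|$. For bounded distances such as the Bures angle, triangle inequalities play the role of the chain rule~\cite{im,hmnw}, but these distances give no upper bound on relative entropy.

Gasbarri and Hoogsteder-Riera~\cite{ghr} asked what can be said at the single-copy level with the Umegaki entropy alone. Their main theorem states that, for every POVM $G$,
\begin{align}\label{eq:ghr}
D(\M(\rho)\|\N(\sigma))\leq D(\rho\|\sigma)+\sum_j\Tr[G_j\rho]\,D(\M(\rho_j)\|\N(\sigma_j)),
\end{align}
where $\tau_j$ is the state proportional to $\sqrt\tau\,G_j^T\sqrt\tau$, with the transpose taken in an eigenbasis of $\tau\in\{\rho,\sigma\}$. Each term in the sum again compares two channels on two different inputs, so it is a quantity of the kind being estimated. As those authors point out, \eqref{eq:ghr} does not in general give the DPI when $\M=\N$, and it is trivial for pure states.

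Here we bound the output divergence by a function of $D(\rho\|\sigma)$ and $D(\M\|\N)$ only. To our knowledge, no finite dimension-free bound of this kind was known. Section~\ref{sec:main} proves the inequality and derives its consequences. Section~\ref{sec:optimal} shows that it has the optimal order and compares it with \eqref{eq:ffrs}--\eqref{eq:ghr}. Section~\ref{sec:discussion} discusses what remains open.

\subsection{Notation}

Logarithms are natural. Hilbert spaces are finite-dimensional, except in Corollary~\ref{coro:infinite}. Channels are completely positive trace-preserving maps from a system $A$ to a system $B$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_\infty$ for the operator norm. The symbols $\lesssim$ and $O(\cdot)$ hide only universal numerical constants. We use the DPI, joint convexity and lower semicontinuity of $D$ as known facts.

Two measures on $\mathbb R$ appear throughout:
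\begin{align}
d\mu_0(y)=\frac{\pi\,dy}{2\sinh^2\pi y},\qquad d\mu_1(y)=\frac{\pi\,dy}{2\cosh^2\pi y}.
\end{align}
For an operator-valued function $Y$ we put $\|Y\|_{\mu_k}^2=\int\|Y(y)\|^2d\mu_k(y)$. The measure $\mu_1$ has total mass one. For $\mu_0$ we use
\begin{align}\label{eq:plancherel}
d\mu_0\leq\frac{dy}{2\pi y^2},\qquad
\int_{\mathbb R}\overline{(e^{-\ii sy}-1)}\,(e^{-\ii ty}-1)\frac{dy}{2\pi y^2}=\min(s,t)\quad(s,t\geq0).
\end{align}
The identity is Plancherel's theorem for the indicator functions of $[0,s]$ and $[0,t]$. An \emph{exponential polynomial} is a finite sum $z\mapsto\sum_ke^{-u_kz}c_k$ with real $u_k$. Its coefficients may be scalars, operators or linear maps.

\section{A Chain Rule via Analytic Families of Operators}\label{sec:main}

The classical proof of \eqref{eq:classical} conditions on the input symbol. In the quantum case this discards coherences that the channels can detect. We keep the coherences by writing the relative entropy as the minimum of a quadratic functional over analytic families of operators. A family for $(\rho,\sigma)$ can be composed with a family for $(\M,\N)$, and the result is a trial family for the two outputs. Expanding the square gives the input divergence, the channel divergence and an interference term.

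\begin{thm}\label{thm:main}
There is a universal constant $C$ with the following property. Let $\M,\N$ be channels and let $\rho,\sigma$ be states on their input system. If $D(\rho\|\sigma)\leq a<\infty$ and $D(\M\|\N)\leq b<\infty$, then
\begin{align}\label{eq:main}
D(\M(\rho)\|\N(\sigma))\leq a+b+C\sqrt{ab\,\log\!\Big(e+\frac{b}{1+a}\Big)}.
\end{align}
\end{thm}

Since $D(\id_R\otimes\M\|\id_R\otimes\N)=D(\M\|\N)$, the theorem covers inputs that are correlated with any reference system. For $\M=\N$ we may take $b=0$, and \eqref{eq:main} is the DPI.

\subsection{Auxiliary lemmas}

The first lemma is an infinitesimal, quadratic form of Hirschman's three-lines theorem~\cite{hirschman}. That theorem underlies the recoverability bounds of~\cite{junge,sbt}, whose weight is $\mu_1$ up to a rescaling. The weight $\mu_0$ also occurs in the two-copy identity of~\cite{xf}. A different quadratic variational formula for $D$ is due to Kosaki~\cite{kosaki}.

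\begin{lemma}\label{lem:variational}
Let $\rho,\sigma>0$ be states, let $w\geq0$, and let $\Gamma$ be an operator-valued exponential polynomial with $\Gamma(0)=\rho$. Put $\Gamma_0(y)=\Gamma(\ii y)$ and $\Gamma_1(y)=\Gamma(\frac12+\ii y)$. Then
\begin{align}\label{eq:varw}
D(\rho\|\sigma)\leq w+\|(\Gamma_0-\rho)\rho^{-1/2}\|_{\mu_0}^2
+\int\Big(e^{-w}\|\sigma^{-1/2}\Gamma_1\|^2-2\re\Tr\Gamma_1+1\Big)d\mu_1 .
\end{align}
For $w=0$ this reads
\begin{align}\label{eq:var0}
D(\rho\|\sigma)\leq\|(\Gamma_0-\rho)\rho^{-1/2}\|_{\mu_0}^2+\|\sigma^{-1/2}(\Gamma_1-\sigma)\|_{\mu_1}^2,
\end{align}
with equality for $\Gamma(z)=\sigma^z\rho^{1-z}$.
\end{lemma}

\begin{proof}
Every scalar exponential polynomial $\varphi$ with $\varphi(0)=0$ satisfies
\begin{align}\label{eq:boundary}
\varphi'(0)=\int\big(\varphi(\ii y)+\varphi(-\ii y)\big)d\mu_0+2\int\varphi(\tfrac12+\ii y)\,d\mu_1 .
\end{align}
By linearity it suffices to check this for $\varphi(z)=1-e^{-uz}$ with $u\neq0$. The standard Fourier integrals
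\[
2\int(1-\cos uy)\,d\mu_0=u\coth\frac u2-2,\qquad 2\int e^{-\ii uy}\,d\mu_1=\frac{u}{\sinh(u/2)}
\]
show that the right-hand side is then $u\coth\frac u2-ue^{-u/2}/\sinh\frac u2=u$, as required.

Now take $\varphi(z)=e^{-wz}\Tr[\sigma^{-z}\Gamma(z)\rho^z]-\Tr\Gamma(z)$. Then $\varphi(0)=0$ and $\varphi'(0)=D(\rho\|\sigma)-w$. By Cauchy--Schwarz, the first term of $\varphi$ has modulus at most $\|\Gamma_0\rho^{-1/2}\|$ at $z=\ii y$, and at most $e^{-w/2}\|\sigma^{-1/2}\Gamma_1\|$ at $z=\frac12+\ii y$. Using $2x\leq x^2+1$ we get
\begin{align*}
2\re\varphi(\ii y)&\leq\|\Gamma_0\rho^{-1/2}\|^2+1-2\re\Tr\Gamma_0=\|(\Gamma_0-\rho)\rho^{-1/2}\|^2,\\
2\re\varphi(\tfrac12+\ii y)&\leq e^{-w}\|\sigma^{-1/2}\Gamma_1\|^2+1-2\re\Tr\Gamma_1 .
\end{align*}
Since $\mu_0$ is even, the real part of \eqref{eq:boundary} gives \eqref{eq:varw}. If $w=0$ and $\Gamma(z)=\sigma^z\rho^{1-z}$, then $\Tr[\sigma^{-z}\Gamma(z)\rho^z]$, $\|\Gamma_0\rho^{-1/2}\|$ and $\|\sigma^{-1/2}\Gamma_1\|$ all equal one, so every step is an equality.
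\end{proof}

The optimal family $\sigma^z\rho^{1-z}$ can contain arbitrarily many nearby exponents. At the price of a constant factor, they can be rounded to a geometric sequence. For a parameter $T\geq1$ we write
\[
t_0=0,\qquad t_j=2^jT\quad(j\geq1).
\]

\begin{lemma}\label{lem:dyadic}
Let $\rho,\sigma>0$ be states and $T\geq1$. There is a finite decomposition $\rho=\sum_{j\geq0}X_j$ such that the operators $X_j\rho^{-1/2}$ are mutually orthogonal in the Hilbert--Schmidt inner product and
\begin{align}\label{eq:dyadic}
\sum_{j\geq1}t_j\Big(\|X_j\rho^{-1/2}\|^2+e^{-t_j}\|\sigma^{-1/2}X_j\|^2\Big)+Te^{-T}\|\sigma^{-1/2}(X_0-\sigma)\|^2\leq14\,D(\rho\|\sigma).
\end{align}
Moreover, $\|\rho^{1/2}-\sigma^{1/2}\|^2\leq D(\rho\|\sigma)$.
\end{lemma}

\begin{proof}
Take spectral decompositions $\rho=\sum_kp_kP_k$ and $\sigma=\sum_lq_lQ_l$. Following Nussbaum and Szko\l a~\cite{ns}, draw $(k,l)$ with probability $p_k\Tr[Q_lP_k]$, and let $\lambda=\lambda_{kl}=\log(p_k/q_l)$. Then $\E\lambda=D(\rho\|\sigma)$ and $\E e^{-\lambda}=1$. The last claim of the lemma is the inequality $2-2\E e^{-\lambda/2}\leq\E\lambda$. Also,
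\[
D(\rho\|\sigma)=\E\,\kappa(\lambda),\qquad\kappa(x)=x-1+e^{-x}=x^2\int_0^1(1-s)e^{-sx}ds\geq0 .
\]
By convexity, $\kappa(x)\geq x/e$ for $x\geq1$.

Let $I_0=(-\infty,T]$ and $I_j=(t_j/2,t_j]$ for $j\geq1$, and define $X_j=\sum_{\lambda_{kl}\in I_j}p_kQ_lP_k$. These operators sum to $\rho$. The $Q_lP_k$ are mutually orthogonal, hence so are the $X_j\rho^{-1/2}$. For $j\geq1$,
\[
\|X_j\rho^{-1/2}\|^2=\Pr[\lambda\in I_j],\qquad\|\sigma^{-1/2}X_j\|^2=\E[e^\lambda;\lambda\in I_j]\leq e^{t_j}\Pr[\lambda\in I_j].
\]
On $I_j$ we have $t_j\leq2\lambda\leq2e\kappa(\lambda)$, so the sum over $j$ in \eqref{eq:dyadic} is at most $4eD(\rho\|\sigma)$. Next,
\[
\|\sigma^{-1/2}(X_0-\sigma)\|^2=\E[2\cosh\lambda-2;\lambda\leq T]+\E[e^{-\lambda};\lambda>T].
\]
The integral formula for $\kappa$ shows that $(2\cosh x-2)/\kappa(x)=1+\kappa(-x)/\kappa(x)$ is increasing. For $x\leq T$ this ratio is therefore at most $e^T/\kappa(T)\leq e^{T+1}/T$. For $x>T$ we have $e^{-x}\leq1\leq e\kappa(x)/T$. So the last term on the left of \eqref{eq:dyadic} is at most $eD(\rho\|\sigma)$. Finally, $5e<14$.
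\end{proof}

We now transfer these two lemmas to channels. In the rest of this subsection, $\M$ and $\N$ have positive definite Choi operators. Fix Stinespring isometries $V,W:\Hi_A\to\Hi_B\otimes\Hi_E$ of $\M,\N$, with $\dim\Hi_E=\dim\Hi_A\dim\Hi_B$. The Kraus operators of either channel form a basis of the space of operators $\Hi_A\to\Hi_B$. Every linear map $\G$ from operators on $A$ to operators on $B$ therefore has unique representations
\begin{align}\label{eq:KL}
\G(X)=\Tr_E[K_\G XV^\dagger]=\Tr_E[WXL_\G^\dagger].
\end{align}
Here $K_\G$ is linear in $\G$, $L_\G$ is antilinear, $K_\M=V$ and $L_\N=W$.

For a state $\omega>0$ on $A$, with purification $\ket\phi$ on $RA$ and $R\simeq A$, put $J_\omega(\G)=(\id_R\otimes\G)(\proj\phi)$. This is a linear bijection between maps and operators on $RB$. The states $J_\omega(\M)$ and $J_\omega(\N)$ are positive definite, and their relative entropy is at most $D(\M\|\N)$.

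\begin{lemma}\label{lem:contraction}
For states $\rho,\sigma,\omega>0$ on $A$, any $Y:\Hi_A\to\Hi_B\otimes\Hi_E$ and any linear map $\G$,
\begin{gather}
\big\|\Tr_E[Y\rho^{1/2}V^\dagger]\,\M(\rho)^{-1/2}\big\|\leq\|Y\|,\qquad
\big\|\N(\sigma)^{-1/2}\Tr_E[W\sigma^{1/2}Y^\dagger]\big\|\leq\|Y\|,\label{eq:contraction}\\
\|J_\omega(\G)J_\omega(\M)^{-1/2}\|^2=\Tr[\omega K_\G^\dagger K_\G],\qquad
\|J_\omega(\N)^{-1/2}J_\omega(\G)\|^2=\Tr[\omega L_\G^\dagger L_\G].\label{eq:isometry}
\end{gather}
\end{lemma}

\begin{proof}
Rearrange the entries of $Y$ and of $Z=V\rho^{1/2}$ into matrices $\hat Y,\hat Z$ with rows indexed by $B$ and columns by $EA$. Then $\Tr_E[YZ^\dagger]=\hat Y\hat Z^\dagger$ and $\M(\rho)=\hat Z\hat Z^\dagger$. The matrix $\hat Z^\dagger(\hat Z\hat Z^\dagger)^{-1/2}$ is an isometry, which gives the first inequality. For the first identity, rearrange the vectors $Y=K_\G\ket\phi$ and $Z=V\ket\phi$ with rows indexed by $RB$ and columns by $E$. Now $\hat Z$ is square, so the isometry is unitary. The statements for $\N$ follow in the same way after taking adjoints.
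\end{proof}

The next lemma provides families whose bounds hold for all inputs at once. The minimax step is in the spirit of the continuity theorem for Stinespring dilations~\cite{ksw}. Splitting a Stinespring isometry into pieces that $\N$ dominates at different rates is also central to recent proofs of R\'enyi continuity~\cite{gjl,wy,zw}; see also~\cite{gour}. Here we need a single operator inequality summed over all rates.

\begin{lemma}\label{lem:channel}
Suppose that $D(\M\|\N)<b$.
\begin{enumerate}
\item[(i)] For every $T\geq1$ there is a finite decomposition $\M=\sum_{j\geq0}\G_j$ into linear maps such that $K_j=K_{\G_j}$ and $L_j=L_{\G_j}$ satisfy
\begin{align}\label{eq:channeldyadic}
\sum_{j\geq1}t_j\big(K_j^\dagger K_j+e^{-t_j}L_j^\dagger L_j\big)+Te^{-T}(L_0-W)^\dagger(L_0-W)\leq14\,b\,\I .
\end{align}
\item[(ii)] For a map-valued exponential polynomial $\G(z)$ with $\G(0)=\M$, define
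\begin{align}\label{eq:g}
g_0(y)=K_{\G(\ii y)}-V,\qquad g_1(y)=L_{\G(1/2+\ii y)}-W,\qquad H=\sum_{k=0,1}\int g_k^\dagger g_k\,d\mu_k .
\end{align}
For every state $\rho$ on $A$ there is such a polynomial with
\begin{align}\label{eq:saddle}
\Tr[\rho H]\leq b,\qquad H\leq2b\,\I,\qquad\|g_k(y)\rho^{1/2}\|\leq3\quad(k=0,1,\ y\in\mathbb R).
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a separation argument. Let $Z$ map a convex set into the positive semidefinite operators on $A$, and let $Z$ be convex in the operator order. Let $\beta'<\beta$, and suppose that for every state $\omega>0$ some $c$ has $\Tr[\omega Z(c)]\leq\beta'$. We claim that some $c$ has $Z(c)\leq\beta\I$.

If not, the convex sets of Hermitian operators $\{Y:Y\geq Z(c)\text{ for some }c\}$ and $\{Y:Y\leq\beta\I\}$ are disjoint, and a nonzero linear functional separates them. This functional is positive, because the first set is closed under adding positive operators. After normalization it is a state $\omega$ with $\Tr[\omega Z(c)]\geq\beta$ for all $c$. Mixing $\omega$ with a small multiple of the maximally mixed state gives a positive definite state that contradicts the hypothesis. This proves the claim.

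(i) Let $Z$ be the left-hand side of \eqref{eq:channeldyadic}, viewed as a function on the finitely supported sequences $(\G_j)$ with sum $\M$. It is convex because $Y\mapsto Y^\dagger Y$ is. Given $\omega>0$, apply Lemma~\ref{lem:dyadic} to the pair $J_\omega(\M),J_\omega(\N)$ and set $\G_j=J_\omega^{-1}(X_j)$. By \eqref{eq:isometry}, $\Tr[\omega Z]\leq14D(\M\|\N)$. The claim now gives \eqref{eq:channeldyadic}.

(ii) The operator $H$ is finite, because $g_0,g_1$ are smooth and bounded and $g_0(0)=0$. The polynomials that satisfy $\G(0)=\M$ and the last condition in \eqref{eq:saddle} form a convex set. On this set let $Z=\frac12(H+\Tr[\rho H]\I)$. Given $\omega>0$, put $\nu=(\omega+\rho)/2$ and
\[
\G(z)=J_\nu^{-1}\big(J_\nu(\N)^zJ_\nu(\M)^{1-z}\big).
\]
By \eqref{eq:isometry}, $\|K_{\G(\ii y)}\nu^{1/2}\|=\|L_{\G(1/2+\ii y)}\nu^{1/2}\|=1$. Since $\rho\leq2\nu$, we get $\|g_k(y)\rho^{1/2}\|\leq\sqrt2+1<3$, so $\G$ lies in the convex set. By \eqref{eq:isometry} and the equality case of \eqref{eq:var0},
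\[
\Tr[\omega Z]=\Tr[\nu H]=D(J_\nu(\M)\|J_\nu(\N))\leq D(\M\|\N).
\]
The claim gives a polynomial with $Z\leq b\I$. This implies the first two conditions in \eqref{eq:saddle}.
\end{proof}

\subsection{Proof of the chain rule}

We use the rounded family for whichever pair, states or channels, has the smaller divergence. The constant factor lost in rounding then multiplies only $\min(a,b)\leq\sqrt{ab}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: reductions.} The right-hand side of \eqref{eq:main} is continuous in $(a,b)$, so we may assume $a>0$ and $b>D(\M\|\N)$. Mix both states with the maximally mixed state, and both channels with the completely depolarizing channel, with weight $\varepsilon$. By joint convexity the hypotheses are preserved, and by lower semicontinuity the conclusion passes to the limit $\varepsilon\to0$. We may therefore assume that $\rho$, $\sigma$ and both Choi operators are positive definite. Set
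\[
(T,w)=\begin{cases}(1,0)&\text{if }ab\leq1,\\(\sqrt{ab},\sqrt{ab})&\text{if }ab>1.\end{cases}
\]
In both cases
\begin{align}\label{eq:T}
w\leq\sqrt{ab},\qquad ab/T\leq\sqrt{ab},\qquad\min(a,b)\leq\sqrt{ab}\leq T .
\end{align}

\medskip\noindent\emph{Step 2: composing two families.} Let $X(z)$ and $\G(z)$ be exponential polynomials with $X(0)=\rho$ and $\G(0)=\M$, to be chosen below. Then $\Gamma(z)=\G(z)(X(z))$ is an exponential polynomial with $\Gamma(0)=\M(\rho)$. Define $g_0,g_1$ by \eqref{eq:g}, and put
\[
\xi=\rho^{1/2},\qquad\eta=\sigma^{1/2},\qquad h(y)=(X(\ii y)-\rho)\rho^{-1/2},\qquad f(y)=X(\tfrac12+\ii y)^\dagger\sigma^{-1/2}.
\]
The two representations in \eqref{eq:KL} give
\[
\Gamma_0-\M(\rho)=\Tr_E\big[(Vh+g_0\xi+g_0h)\,\xi V^\dagger\big],\qquad
\Gamma_1=\Tr_E\big[W\eta\,((W+g_1)f)^\dagger\big].
\]
Apply Lemma~\ref{lem:variational} to the pair $\M(\rho),\N(\sigma)$ and use \eqref{eq:contraction}. This yields
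\begin{align}\label{eq:master}
D(\M(\rho)\|\N(\sigma))\leq w+\En_0+\En_1,
\end{align}
where
\begin{align*}
\En_0&=\|Vh+g_0\xi+g_0h\|_{\mu_0}^2,\\
\En_1&=\begin{cases}
\|W(f-\eta)+g_1f\|_{\mu_1}^2&\text{if }ab\leq1,\\[2pt]
e^{-T}\|(W+g_1)f\|_{\mu_1}^2+2\sup_y|\Tr\Gamma_1(y)|+1&\text{if }ab>1.
\end{cases}
\end{align*}

\medskip\noindent\emph{Step 3: the case $b\leq a$.} Choose $X(z)=\sigma^z\rho^{1-z}$. By direct computation and Lemma~\ref{lem:variational},
\begin{align}\label{eq:exactstate}
\|h(y)\|\leq2,\qquad\|f(y)\|=1,\qquad\|h\|_{\mu_0}^2+\|f-\eta\|_{\mu_1}^2\leq a .
\end{align}
Choose $\G(z)=\sum_{j\geq0}e^{-t_jz}\G_j$, with $\G_j$ from Lemma~\ref{lem:channel}(i). Then
\[
g_0(y)=\sum_{j\geq1}(e^{-\ii t_jy}-1)K_j,\qquad g_1(y)=L_0-W+\sum_{j\geq1}e^{-t_j/2+\ii t_jy}L_j .
\]
By \eqref{eq:channeldyadic}, both $\|K_j\|_\infty$ and $e^{-t_j/2}\|L_j\|_\infty$ are at most $\sqrt{14b/t_j}$ for $j\geq1$, and $\|L_0-W\|_\infty^2\leq14be^T/T$. Summing geometric series gives
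\[
\|g_0(y)\|_\infty\lesssim\sum_{j\geq1}\sqrt{b/t_j}\,\min(1,t_j|y|)\lesssim\sqrt{b\min(|y|,1/T)},\qquad
\|g_1(y)\|_\infty\lesssim\sqrt{be^T/T}.
\]
Since $b\leq T$, it follows that $\|g_0(y)\|_\infty+\|g_0(y)\|_\infty^2\lesssim\sqrt{b|y|}$. Splitting the integral at $|y|=1/a$ and using \eqref{eq:exactstate}, we obtain
\[
\int\big(\|g_0\|_\infty+\|g_0\|_\infty^2\big)\|h\|^2d\mu_0\lesssim\sqrt{b/a}\;\|h\|_{\mu_0}^2+\sqrt b\int_{1/a}^\infty y^{-3/2}dy\lesssim\sqrt{ab}.
\]
Next, $\min(t_j,t_k)=2^{-|j-k|/2}\sqrt{t_jt_k}$ for $j,k\geq1$. Hence \eqref{eq:plancherel} and \eqref{eq:channeldyadic} give
\[
\|g_0\xi\|_{\mu_0}^2\leq\sum_{j,k\geq1}\min(t_j,t_k)\|K_j\xi\|\,\|K_k\xi\|\lesssim\sum_{j\geq1}t_j\|K_j\xi\|^2\lesssim b .
\]
Expanding the square in $\En_0$, we conclude that
\begin{align*}
\En_0&\leq\|h\|_{\mu_0}^2+2\|h\|_{\mu_0}\|g_0\xi\|_{\mu_0}+2\|g_0\xi\|_{\mu_0}^2+2\int\big(\|g_0\|_\infty+\|g_0\|_\infty^2\big)\|h\|^2d\mu_0\\
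&\leq\|h\|_{\mu_0}^2+O(\sqrt{ab}).
\end{align*}

If $ab\leq1$, then $\|g_1f\|_{\mu_1}\lesssim\sqrt b$, so $\En_1\leq\|f-\eta\|_{\mu_1}^2+O(\sqrt{ab})$.

If $ab>1$, the first term of $\En_1$ is $O(1+b/T)=O(1)$. For $z=\frac12+\ii y$ we have $\Tr\Gamma(z)=\Tr[K_{\G(z)}X(z)V^\dagger]$. Here $X(z)=\eta f^\dagger$ has trace norm at most one, and $\|K_{\G(z)}\|_\infty\leq1+2\sum_{j\geq1}\|K_j\|_\infty\lesssim1$. Thus $\En_1\lesssim1\leq\sqrt{ab}$.

In either case, \eqref{eq:T}, \eqref{eq:master} and \eqref{eq:exactstate} give $D(\M(\rho)\|\N(\sigma))\leq a+O(\sqrt{ab})$.

\medskip\noindent\emph{Step 4: the case $a\leq b$.} Choose $\G(z)$ from Lemma~\ref{lem:channel}(ii). For every operator $Y$ on $A$ that does not depend on $y$, \eqref{eq:saddle} gives
\begin{align}\label{eq:exactchannel}
\|g_0\xi\|_{\mu_0}^2+\|g_1\xi\|_{\mu_1}^2\leq b,\qquad\|g_kY\|_{\mu_k}\leq\sqrt{2b}\,\|Y\|,\qquad\|g_k(y)\xi\|\leq3 .
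\end{align}
Choose $X(z)=\sum_{j\geq0}e^{-t_jz}X_j$, with $X_j$ from Lemma~\ref{lem:dyadic}. Put $\xi_j=X_j\rho^{-1/2}$ for $j\geq0$. Put $\zeta_0=X_0^\dagger\sigma^{-1/2}-\xi$ and $\zeta_j=e^{-t_j/2}X_j^\dagger\sigma^{-1/2}$ for $j\geq1$. Then
\[
h(y)=\sum_{j\geq1}(e^{-\ii t_jy}-1)\xi_j,\qquad f(y)-\xi=\sum_{j\geq0}e^{\ii t_jy}\zeta_j .
\]
We have $\|\zeta_0\|\leq\|\sigma^{-1/2}(X_0-\sigma)\|+\|\eta-\xi\|$. Lemma~\ref{lem:dyadic} and geometric summation therefore give
\[
\sum_{j\geq1}t_j\|\xi_j\|^2\leq14a,\qquad\sum_{j\geq1}\|\xi_j\|\lesssim\sqrt{a/T},\qquad\sum_{j\geq0}\|\zeta_j\|\lesssim\sqrt{ae^T/T}.
\]
By \eqref{eq:plancherel} and the orthogonality of the $\xi_j$, we have $\|h\|_{\mu_0}^2\leq14a$. The triangle inequality and \eqref{eq:exactchannel} give
\begin{align}\label{eq:remainders}
\|g_0h\|_{\mu_0}^2\lesssim\frac{ab}T,\qquad\|f-\xi\|_{\mu_1}^2\lesssim\frac{ae^T}T,\qquad\|g_1(f-\xi)\|_{\mu_1}^2\lesssim\frac{ab\,e^T}T .
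\end{align}
Let $S=\int\|g_0\xi\|\,\|g_0h\|\,d\mu_0$. Expanding the square in $\En_0$ and using \eqref{eq:T},
\begin{align*}
\En_0&\leq\|g_0\xi\|_{\mu_0}^2+2S+2\|g_0\xi\|_{\mu_0}\|h\|_{\mu_0}+2\|h\|_{\mu_0}^2+2\|g_0h\|_{\mu_0}^2\\
&\leq\|g_0\xi\|_{\mu_0}^2+2S+O(\sqrt{ab}).
\end{align*}
The logarithm comes from $S$. By \eqref{eq:plancherel} and \eqref{eq:exactchannel}, $\|(e^{-\ii t_jy}-1)g_0\xi\|_{\mu_0}^2\leq\min(9t_j,4b)$. Two applications of Cauchy--Schwarz now give
\begin{align*}
S&\leq\sum_{j\geq1}\|(e^{-\ii t_jy}-1)g_0\xi\|_{\mu_0}\|g_0\xi_j\|_{\mu_0}
\lesssim\sqrt b\sum_{j\geq1}\sqrt{\min(t_j,b)}\,\|\xi_j\|\\
&\lesssim\sqrt{ab}\,\Big(\sum_{j\geq1}\min(1,b/t_j)\Big)^{1/2}\lesssim\sqrt{ab\log(e+b/T)} .
\end{align*}

If $ab\leq1$, write $W(f-\eta)+g_1f=g_1\xi+W(f-\eta)+g_1(f-\xi)$. By \eqref{eq:exactchannel}, \eqref{eq:remainders} and $\|\xi-\eta\|^2\leq a$, the three terms have $\mu_1$-norms at most $\min(\sqrt b,3)$, $O(\sqrt a)$ and $O(\sqrt{ab})$, respectively. Hence
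\[
\En_1\leq\|g_1\xi\|_{\mu_1}^2+O(\sqrt{ab}+a+ab)\leq\|g_1\xi\|_{\mu_1}^2+O(\sqrt{ab}).
\]

If $ab>1$, use $\|(W+g_1)\xi\|\leq4$ and \eqref{eq:remainders}. They show that the first term of $\En_1$ is $O(1+a/T+ab/T)=O(\sqrt{ab})$. For $z=\frac12+\ii y$, the orthogonality of the $\xi_j$ gives $\|X(z)\rho^{-1/2}\|\leq1$, and so
\[
|\Tr\Gamma(z)|=\big|\Tr\big[WX(z)\rho^{-1/2}\,((W+g_1)\xi)^\dagger\big]\big|\leq4 .
\]
Thus $\En_1\lesssim\sqrt{ab}$.

In either case, \eqref{eq:T}, \eqref{eq:master} and \eqref{eq:exactchannel} give $D(\M(\rho)\|\N(\sigma))\leq b+O\big(\sqrt{ab\log(e+b/T)}\big)$. Since $T\geq\max(1,a)\geq(1+a)/2$, this proves \eqref{eq:main}.
\end{proof}

\subsection{Corollaries and remarks}

For iteration it is convenient to remove the logarithm while keeping the coefficient of the input term equal to one.

\begin{coro}\label{coro:sqrt}
There is a universal constant $C_1$ such that, for all states and channels,
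\begin{align}\label{eq:sqrt}
\sqrt{D(\M(\rho)\|\N(\sigma))}\leq\sqrt{D(\rho\|\sigma)}+C_1\sqrt{D(\M\|\N)}.
\end{align}
In particular, for every $\varepsilon>0$,
\begin{align}\label{eq:linear}
D(\M(\rho)\|\N(\sigma))\leq(1+\varepsilon)D(\rho\|\sigma)+C_1^2(1+1/\varepsilon)D(\M\|\N).
\end{align}
\end{coro}

\begin{proof}
We may assume that $a=D(\rho\|\sigma)$ and $b=D(\M\|\N)$ are finite. Since $\log(e+x)\leq1+x$, the square root in \eqref{eq:main} is at most $\sqrt{ab}+b$. So the output divergence is at most $a+C\sqrt{ab}+(C+1)b$, and \eqref{eq:sqrt} holds with $C_1=1+C/2$. Squaring and using $2xy\leq\varepsilon x^2+y^2/\varepsilon$ gives \eqref{eq:linear}.
\end{proof}

An adaptive protocol prepares a state and then alternates $n$ uses of an unknown channel with fixed channels that may act on a quantum memory.

\begin{coro}\label{coro:adaptive}
Let $\rho_n,\sigma_n$ be the final states of an adaptive protocol when the unknown channel is $\M$ or $\N$, respectively. Then
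\begin{align}
D(\rho_n\|\sigma_n)\leq C_1^2\,n^2\,D(\M\|\N).
\end{align}
The same bound holds for $D(\M^{\otimes n}\|\N^{\otimes n})$.
\end{coro}

\begin{proof}
The initial divergence is zero. By \eqref{eq:sqrt}, each use raises its square root by at most $C_1\sqrt{D(\M\|\N)}$. By the DPI, the fixed channels do not raise it. Parallel use is a special adaptive protocol.
\end{proof}

The channel relative entropy can be strictly superadditive~\cite{ffrs,xf}. Theorem~\ref{thm:main} limits the size of this effect.

\begin{coro}\label{coro:tensor}
If $b_k=D(\M_k\|\N_k)<\infty$ for $k=1,2$, then
\begin{align}
D(\M_1\otimes\M_2\|\N_1\otimes\N_2)\leq b_1+b_2+C\sqrt{2b_1b_2}.
\end{align}
\end{coro}

\begin{proof}
Assume $b_1\geq b_2$. Applying $\M_1$ or $\N_1$ to a common input gives two states with divergence at most $b_1$. Apply Theorem~\ref{thm:main} to the second pair of channels with $a=b_1$ and $b=b_2$, and use $\log(e+1)<2$.
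\end{proof}

Single-letter chain rules in infinite dimensions were raised as a problem in~\cite{ghr}. Since $C$ does not depend on the dimension, our inequality extends by approximation.

\begin{coro}\label{coro:infinite}
Theorem~\ref{thm:main} holds for states and channels on separable Hilbert spaces.
\end{coro}

\begin{proof}
Let $P_n$ project onto the first $n$ vectors of an orthonormal basis $\ket1,\ket2,\dots$ of $\Hi_A$. Let $\Psi_n(X)=P_nXP_n+\Tr[(\I-P_n)X]\proj1$, and define $\Phi_n$ on $B$ in the same way. Restricted to operators on the range of $P_n$, the maps $\Phi_n\circ\M$ and $\Phi_n\circ\N$ are finite-dimensional channels. By the DPI their divergence is at most $b$, and $D(\Psi_n(\rho)\|\Psi_n(\sigma))\leq a$. So the right-hand side of \eqref{eq:main} bounds $D(\Phi_n\M\Psi_n(\rho)\|\Phi_n\N\Psi_n(\sigma))$. These two states converge in trace norm to $\M(\rho)$ and $\N(\sigma)$, and lower semicontinuity finishes the proof.
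\end{proof}

\section{Optimality of the Interference Term}\label{sec:optimal}

The best chain rule that uses only the two single-copy divergences is given by the function
\begin{align}
F(a,b)=\sup\big\{D(\M(\rho)\|\N(\sigma)):\ D(\rho\|\sigma)\leq a,\ D(\M\|\N)\leq b\big\},
\end{align}
where the supremum runs over all finite dimensions. Theorem~\ref{thm:main} bounds $F$ from above. We now bound it from below.

\begin{thm}\label{thm:lower}
For all $a,b>0$,
\begin{align}\label{eq:lower1}
F(a,b)\geq a+b+2\sqrt{ab}.
\end{align}
Moreover, there is a universal constant $c>0$ such that, whenever $ab\geq1$ or $b\leq1$,
\begin{align}\label{eq:lower2}
F(a,b)\geq a+b+c\sqrt{ab\,\log\!\Big(e+\frac b{1+a}\Big)}.
\end{align}
\end{thm}

Both bounds come from binary tests. If a test accepts $\tau$ with probability $u$ and accepts $\tau'$ with probability at most $u'$, the DPI gives
\begin{align}\label{eq:test}
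D(\tau\|\tau')\geq u\log(1/u')-h_2(u),
\end{align}
where $h_2\leq\log2$ is the binary entropy. The first construction uses the coherent accumulation of small rotations, familiar from the discrimination of unitaries~\cite{acin}.

\begin{example}\label{ex:qubit}
Let $U_\theta$ be the real rotation of a qubit through the angle $\theta$, and let $\psi_\theta=U_\theta\proj0U_\theta^\dagger$. For $x>0$ and a large parameter $s$, put $p=e^{-s}$, $\theta=\sqrt{x/s}$ and
\[
\N_x(X)=(1-p)U_\theta XU_\theta^\dagger+pX .
\]
We claim that, for fixed $x,x_1,\dots,x_n>0$ and $s\to\infty$,
\begin{align}\label{eq:qubit}
D(\id\|\N_x)\leq x+o(1),\qquad
D\big(\psi_0\,\big\|\,\N_{x_n}\circ\dots\circ\N_{x_1}(\psi_0)\big)\geq\Big(\sum_k\sqrt{x_k}\Big)^2-o(1).
\end{align}

For the first bound, joint convexity lets us restrict to a pure input $\ket\phi$ on $RA$. Put $\ket{\phi'}=(\I\otimes U_\theta)\ket\phi$ and $\delta=1-|\langle\phi|\phi'\rangle|^2$. Since $\re\langle\phi|\phi'\rangle=\cos\theta$, we have $\delta\leq x/s$. If $\delta=0$ the two outputs coincide. Otherwise $\tau=(1-p)\proj{\phi'}+p\proj\phi$ has two nonzero eigenvalues, with product $p(1-p)\delta$. The larger is at least $1-p$, so the smaller lies between $p(1-p)\delta$ and $p$. Let $q$ be the squared overlap of $\ket\phi$ with the eigenvector of the smaller one. From $1-\delta\leq\langle\phi|\tau|\phi\rangle\leq1-q+qp$ we get $q\leq\delta/(1-p)$. Hence, uniformly in $\phi$,
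\[
D(\proj\phi\|\tau)\leq-\log(1-p)+\frac\delta{1-p}\log\frac1{p(1-p)\delta}\leq x+o(1).
\]

For the second bound, let $\Theta=\sum_k\sqrt{x_k/s}$ and apply \eqref{eq:test} to the test $\I-\psi_\Theta$. It has $u=\sin^2\Theta$, and we may take $u'=ne^{-s}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $0<a'<a$ and $0<b'<b$. In Example~\ref{ex:qubit}, take $\rho=\psi_0$, $\sigma=\N_{a'}(\psi_0)$, $\M=\id$ and $\N=\N_{b'}$. For large $s$ the constraints in the definition of $F$ hold, and \eqref{eq:qubit} gives $F(a,b)\geq(\sqrt{a'}+\sqrt{b'})^2$. This proves \eqref{eq:lower1}.

Let $r=b/(1+a)$. Appendix~\ref{app:log} proves \eqref{eq:lower2} when $ab\geq1$ and $r$ exceeds a universal constant $r_0\geq1$. If $r\leq r_0$, which includes the case $b\leq1$, then \eqref{eq:lower2} follows from \eqref{eq:lower1} once $c\leq2/\sqrt{\log(e+r_0)}$.
\end{proof}

\begin{remark}
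The two terms in \eqref{eq:sqrt} cannot exchange roles. Taking $a=1$ and $b\to\infty$ in \eqref{eq:lower2} shows that $\sqrt{F(a,b)}\leq C'\sqrt a+\sqrt b$ fails for every constant $C'$. In particular, \eqref{eq:sqrt} is false with $C_1=1$.
\end{remark}

\begin{remark}
Example~\ref{ex:qubit} shows that the orders $1/\varepsilon$ in \eqref{eq:linear} and $n^2$ in Corollary~\ref{coro:adaptive} cannot be improved. The same holds for $\sqrt{b_1b_2}$ in Corollary~\ref{coro:tensor}. Indeed, the vector $(\ket{00}-\ket{11})/\sqrt2$ has overlap $\cos(\theta_1+\theta_2)$ with its image under $U_{\theta_1}\otimes U_{\theta_2}$. Testing for the complement of that image gives $D(\id\otimes\id\|\N_{b_1}\otimes\N_{b_2})\geq(\sqrt{b_1}+\sqrt{b_2})^2-o(1)$.
\end{remark}

\subsection{Comparison with Earlier Chain Rules}

Fix $a,b>0$, and consider $\rho=\psi_0$, $\sigma=\N_a(\psi_0)$, $\M=\id$ and $\N=\N_b$ as $s\to\infty$. By \eqref{eq:qubit}, the bound of Theorem~\ref{thm:main} stays within a universal factor of the true output divergence, which remains bounded. The earlier bounds in terms of input and channel divergences diverge on this family.

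For \eqref{eq:ffrs}, note that the channel $\N_b$ does not depend on $a$. Applying \eqref{eq:ffrs} to the inputs $\psi_0$ and $\N_x(\psi_0)$ gives
\[
\liminf_{s\to\infty}D^{\mathrm{reg}}(\id\|\N_b)\geq b+2\sqrt{xb}\qquad\text{for every }x>0 .
\]
So $D^{\mathrm{reg}}(\id\|\N_b)\to\infty$. For \eqref{eq:bt} and the Belavkin--Staszewski chain rules, the input term is $\widehat D(\rho\|\sigma)=\log\langle0|\sigma^{-1}|0\rangle=s$. The sandwiched R\'enyi channel divergence of any fixed order $\alpha>1$ also diverges, by the test in Example~\ref{ex:qubit}. Finally, Lemma~1 of~\cite{ghr} estimates the sum in \eqref{eq:ghr} by $D^{\mathrm{reg}}(\M\|\N)$ plus a nonnegative term, so that estimate diverges as well.

Theorem~\ref{thm:main} is not smaller than these bounds on every instance, since they use more information about the states or the channels. For example, commuting inputs need no interference term~\cite{bt,ghr}, and \eqref{eq:ffrs} is better for a fixed pair of distinct channels as $a\to\infty$. Theorem~\ref{thm:lower} shows that, in its range, any gain beyond the constant $C$ requires such additional information.

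\section{Discussion}\label{sec:discussion}

The quantum relative entropy has a chain rule in terms of single-copy Umegaki quantities, with no condition on the states, the channels or the dimension. The rule differs from the classical one by an interference term. Theorems~\ref{thm:main} and~\ref{thm:lower} determine the size of this term up to universal constants:
\[
F(a,b)-a-b\asymp\sqrt{ab\,\log\!\Big(e+\frac b{1+a}\Big)}\qquad\text{if }ab\geq1\text{ or }b\leq1 .
\]
This also explains why additive single-letter rules fail. The interference term grows with the input divergence, so no function of $D(\M\|\N)$ alone can replace $D^{\mathrm{reg}}(\M\|\N)$ in \eqref{eq:ffrs}, even for qubits.

\subsection{Outlook and Open Questions}

\noindent\emph{Constants.} We have not optimized $C$ or $c$. Good numerical values would be needed to use \eqref{eq:main} in finite-size estimates.

\medskip\noindent\emph{The remaining range.} For $b>1$ and $a<1/b$, Theorem~\ref{thm:main} and \eqref{eq:lower1} still hold, but they determine $F(a,b)-a-b$ only up to a factor of order $\sqrt{\log(e+b)}$. We do not know the exact order there.

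\medskip\noindent\emph{Reference systems.} The proof of Lemma~\ref{lem:channel} uses entangled inputs. It is open whether $b$ can be replaced by $\max_\Pi D(\M(\Pi)\|\N(\Pi))$, with $\Pi$ ranging over the rank-one projectors on the system that carries $\rho$ and $\sigma$. This replacement is valid in \eqref{eq:bt}, as shown in~\cite{bt}.

\appendix

\section{Necessity of the logarithm in Theorem~\ref{thm:main}}\label{app:log}

We prove \eqref{eq:lower2} when $ab\geq1$ and $r=b/(1+a)$ exceeds a sufficiently large universal constant. Note that $b\geq r$ is then large as well. The construction spreads the input divergence over $m\asymp\log r$ scales. Each scale contributes an interference term of order $\sqrt{ab/m}$, and the $m$ contributions add.

\medskip\noindent\emph{The channels.} Put
\[
m=\lfloor\tfrac12\log_2r\rfloor+1,\qquad s_0=0,\qquad s_j=2^{j-1}\sqrt{(1+a)b}\quad(1\leq j\leq m),
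\]
and let $\ell=2(b-\log(m+1)-3)$. Then $s_m\leq b$ and $m\lesssim\log b$. For large $r$ we therefore have
\begin{align}\label{eq:large}
b+1\leq\ell\leq2b,\qquad s_1\geq\sqrt b\geq4\log\ell,\qquad me^{-s_1}\leq\frac1{2b}\leq\frac a2 .
\end{align}
On a space with orthonormal basis $\ket0,\dots,\ket m$, define
\[
\ket v=\sum_{j=0}^mv_j\ket j=\frac{\ket0}{\sqrt2}+\sum_{j=1}^m\sqrt{\frac{s_j}{8\ell}}\,\ket j,\qquad
G=\sum_{j=0}^me^{s_j-\ell}\proj j .
\]
We have $\langle v|v\rangle\leq3/4$ and $0<G\leq\I/2$. Let $\M$ and $\N$ be the channels that output the classical result of the binary POVMs $\{\proj v,\I-\proj v\}$ and $\{G,\I-G\}$, respectively.

\medskip\noindent\emph{The channel divergence.} We first show that every unit vector $\ket\phi$ satisfies
\begin{align}\label{eq:pure}
|\langle v|\phi\rangle|^2\log\frac1{\langle\phi|G|\phi\rangle}\leq\frac\ell2+2 .
\end{align}
Write $\langle\phi|G|\phi\rangle=e^{s-\ell}$, where $0\leq s\leq s_m$. Cauchy--Schwarz with the weights $1+e^{s_j-s}/\ell$ gives
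\[
|\langle v|\phi\rangle|^2\leq\Big(1+\frac1\ell\Big)\sum_{j=0}^m\frac{v_j^2}{1+e^{s_j-s}/\ell}.
\]
The term $j=0$ is at most $1/2$. The terms with $0<s_j\leq2s$ add up to at most $4s/(8\ell)$, by geometric summation. If $s_j>2s$, then $s_j-s>s_1/2\geq2\log\ell$, so the denominator exceeds $\ell$. These terms add up to at most $1/\ell$. The left-hand side of \eqref{eq:pure} is thus at most
\[
\Big(1+\frac1\ell\Big)\frac{(\ell+s+2)(\ell-s)}{2\ell}\leq\Big(1+\frac1\ell\Big)\Big(\frac\ell2+1\Big)\leq\frac\ell2+2 .
\]

To bound $D(\M\|\N)$, it suffices to consider a pure input $\Phi=\proj\Phi$ on $RA$ with $\dim\Hi_R=m+1$. The two outputs are block diagonal, say $P\oplus P'$ and $Q\oplus Q'$, with one block on $R$ for each outcome. Choose a basis $\ket i$ of $R$ that diagonalizes $Q=\Tr_A[(\I\otimes G)\Phi]$. Write $\ket\Phi=\sum_i\sqrt{u_i}\,\ket i\ket{\phi_i}$ with unit vectors $\ket{\phi_i}$. The diagonal entries of $P$ and $Q$ are $u_i|\langle v|\phi_i\rangle|^2$ and $u_i\langle\phi_i|G|\phi_i\rangle$. Using $\Tr[P\log P]\leq0$ and \eqref{eq:pure},
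\[
\Tr[P(\log P-\log Q)]\leq\frac\ell2+2+\sum_iu_i\log\frac1{u_i}\leq\frac\ell2+2+\log(m+1).
\]
For the other outcome, $P'\leq\Tr_A\Phi\leq2Q'$, so this block contributes at most $\log2$. Hence
\[
D(\M\|\N)\leq\frac\ell2+\log(m+1)+3=b .
\]

\medskip\noindent\emph{The states.} Let $p_j=a/(2ms_j)$ for $1\leq j\leq m$, and let $p_0=1-\sum_{j\geq1}p_j$. Then $1-p_0\leq a/s_1\leq\sqrt{a/b}\leq1/2$. Define
\[
\ket\psi=\sum_{j=0}^m\sqrt{p_j}\,\ket j,\qquad\rho=\proj\psi,\qquad\sigma=\frac1Z\sum_{j=0}^me^{-s_j}\proj j,
\]
where $Z$ normalizes $\sigma$. By \eqref{eq:large}, $0\leq\log Z\leq a/2$. Therefore $D(\rho\|\sigma)=\sum_jp_js_j+\log Z\leq a$.

\medskip\noindent\emph{The output divergence.} The first outcome has probability $\Tr[G\sigma]\leq(m+1)e^{-\ell}$ under $\N(\sigma)$. Under $\M(\rho)$ its probability is
\[
|\langle v|\psi\rangle|^2=\Big(\sqrt{\frac{p_0}2}+\frac14\sqrt{\frac{am}\ell}\Big)^2\geq\frac12-\frac12\sqrt{\frac ab}+\frac14\sqrt{\frac{am}\ell}.
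\]
By \eqref{eq:test} and $b\leq\ell\leq2b$,
\begin{align*}
D(\M(\rho)\|\N(\sigma))&\geq\ell\,|\langle v|\psi\rangle|^2-\log(m+1)-1\\
&\geq b+\tfrac14\sqrt{abm}-\sqrt{ab}-2\log(m+1)-4 .
\end{align*}
Both $1$ and $a$ are at most $\sqrt{ab}$. For large $r$, and hence large $m$, we conclude that
\[
F(a,b)-a-b\geq\sqrt{ab}\,\Big(\tfrac14\sqrt m-2\log(m+1)-6\Big)\geq\tfrac18\sqrt{abm}.
\]
Since $m\geq\frac12\log(e+r)$ for large $r$, this proves \eqref{eq:lower2}.\qed

\end{document}
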